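# Removable spectra and the Krein class: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov and Yakubovich proved that a discrete real spectrum can be removed by a singular rank one perturbation if and only if it is the zero set of an entire function of the Krein class $\mathcal K_1$. We give a short, self-contained proof of this theorem and of its counterpart for Volterra operators. The analytic part consists of taking a geometric mean and applying the maximum principle in a disc. No functional model, Hardy space theory or growth theory of entire functions is used.

## 1. The theorem

Let $T=\{t_n\}$ be an infinite sequence of distinct nonzero real numbers with $|t_n|\to\infty$. It may be one-sided or two-sided, since all series below converge absolutely. Let $A$ be multiplication by $x$ in $L^2(\mu)$, where $\mu=\sum_n\mu_n\delta_{t_n}$ and $\mu_n>0$. The substitution $f\mapsto(\mu_n^{1/2}f(t_n))$ removes the masses, so we work in $\ell^2$ with
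$$
Af=(t_nf_n),\qquad Sf=(f_n/t_n).
$$
The operator $S=A^{-1}$ is compact and selfadjoint. We use the notation $Sf$ for arbitrary sequences as well.

We recall the definitions of [BY1]. Let $a,b$ be sequences with $Sa,Sb\in\ell^2$, and let $\varkappa\in\mathbb C$ satisfy
$$
\varkappa\ne\sum_n a_n\overline{b_n}/t_n\quad\text{in the case when } a\in\ell^2. \tag{1}
$$
The *singular rank one perturbation* $L=L(a,b,\varkappa)$ of $A$ is given by
$$
\begin{gathered}
\mathcal D(L)=\{y_0+c\,Sa:\ y_0\in\mathcal D(A),\ c\in\mathbb C,\ \varkappa c+\langle y_0,b\rangle=0\},\\
L(y_0+c\,Sa)=Ay_0,
\end{gathered}
$$
where $\langle y_0,b\rangle=\langle Ay_0,Sb\rangle$. It is well defined: a representation $0=y_0+c\,Sa$ of this kind with $c\neq0$ would contradict (1).

The set $T$ is *removable* if some such $L$ has empty spectrum, that is, $L-z:\mathcal D(L)\to\ell^2$ is a bijection with bounded inverse for every $z\in\mathbb C$.

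An entire function $F$ with zero set $T$ belongs to the *Krein class* $\mathcal K_1$ if it is real on $\mathbb R$, its zeros are simple, and
$$
\frac1{F(z)}=\frac1{F(0)}+\sum_n c_n\Big(\frac1{t_n-z}-\frac1{t_n}\Big),
\qquad \sum_n\frac{|c_n|}{t_n^2}<\infty, \tag{2}
$$
where necessarily $c_n=-1/F'(t_n)$.

**Theorem** (Baranov and Yakubovich [BY1, Theorems 1.1 and 1.2]). *The following are equivalent.*

*(i) $T$ is removable.*

*(ii) $T$ is the zero set of a function $F\in\mathcal K_1$.*

*(iii) For some $u,v\in\ell^2$, the operator $V=S-\langle\,\cdot\,,v\rangle u$ is a Volterra operator, that is, $\sigma(V)=\{0\}$.*

*If these conditions hold, then $V$ in (iii) can be chosen injective.*

The equivalence of (i) and (ii) is the main theorem of [BY1].

## 2. Earlier proofs and what is new

The proof in [BY1] passes through the functional model of [BY2], Clark measures, and an intermediate criterion in terms of Hermite–Biehler functions. Necessity uses inner–outer factorization and Krein's theorem [K] that an entire function of bounded type in both half-planes is of Cartwright class. Sufficiency uses an inductive construction of a Clark measure to secure the model's version of condition (1).

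The simplest later treatment I know is due to Baranov [B, Theorem 8.1]. He extends the criterion for (iii) to compact normal operators, within a simpler functional model. Since the spectrum there is complex, $\mathcal K_1$ is replaced by a generalized Krein class, in which $F$ need not be real on $\mathbb R$.

To obtain the Theorem as stated, one must still pass from a complex function satisfying (2) to a real one. This is the analytic difficulty of the Theorem. With the existing tools it takes three steps:

1. Apply Krein's theorem.
2. Split off a factor $e^{i\gamma z}$ using the factorization theorem for the Cartwright class.
3. Prove (2) for the remaining real factor. This is [BY1, Lemma 5.1], which uses the Smirnov class, Krein's theorem again, and a Phragmén–Lindelöf argument.

**What is new here is the proof**, and chiefly the proof of Lemma 2. It replaces these three steps by one application of the maximum principle, and it needs no information about the growth of $F$. The functional model is replaced by a direct eigenvalue computation, and the inductive construction by the explicit formula (7).

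Apart from routine facts, we use only three textbook results:

- The nonzero spectrum of a compact operator consists of eigenvalues.
- A zero-free entire function has an entire square root.
- The maximum principle holds in a disc.

Some devices are borrowed. The function $\beta_w$ below is the classical perturbation determinant [GK, Ch. IV], which also appears in [BY1] and [B], and Lemma 1 is the standard computation with it. The multiplier $1-z^2/r^2$ is familiar from Carleman's formula and, in rotated form, from Newman's proof of the prime number theorem [N]. Rescaling $a_n$ and $b_n$ while keeping $a_n\overline{b_n}$ fixed is used in [BY1, Section 8]. No result of these works is assumed.

## 3. Two lemmas

For $w\in\ell^1$ put
$$
\beta_w(z)=1+\sum_n\frac{w_nz}{1-z/t_n}
=1+\sum_n t_n^2w_n\Big(\frac1{t_n-z}-\frac1{t_n}\Big).
$$
This function is meromorphic in $\mathbb C$ and holomorphic off $T$. At $t_n$ it has at most a simple pole, with residue $-t_n^2w_n$.

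Call $w\in\ell^1$ **good** if every $w_n$ is nonzero and $\beta_w$ has no zeros in $\mathbb C\setminus T$. Then
$$
\text{(ii) holds}\iff\text{there is a real good sequence.} \tag{3}
$$
Indeed, if $w$ is real and good, then $F=1/\beta_w$ satisfies (ii). Conversely, if $F$ satisfies (ii), the numbers $w_n=F(0)c_n/t_n^2$ are real, nonzero and summable, and $\beta_w=F(0)/F$ has no zeros.

**Lemma 1.** *Let $u,v\in\ell^2$. The operator $V=S-\langle\,\cdot\,,v\rangle u$ has spectrum $\{0\}$ if and only if $w=(u_n\overline{v_n})$ is good.*

*Proof.* Let $(e_n)$ be the standard basis. If $v_m=0$, then $Ve_m=e_m/t_m$. If $u_m=0$, then $V^*e_m=e_m/t_m$. In either case $1/t_m\in\sigma(V)$ and $w$ is not good. So assume that all $u_n$ and $v_n$ are nonzero.

Since $V$ is compact, $\sigma(V)=\{0\}$ if and only if the equation $f=zVf$ has only the zero solution for every $z\in\mathbb C$. In coordinates, the equation reads
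$$
(1-z/t_n)f_n=-z\langle f,v\rangle u_n\quad\text{for all } n. \tag{4}
$$

Let $z=t_m$. The $m$th equation gives $\langle f,v\rangle=0$, and the others then give $f_n=0$ for $n\ne m$. Hence $f_m\overline{v_m}=0$, and $f=0$.

Let $z\notin T$, and put $k=\big(u_n/(1-z/t_n)\big)\in\ell^2$, so that $\beta_w(z)=1+z\langle k,v\rangle$. Equation (4) becomes $f=-z\langle f,v\rangle k$. Pairing with $v$ gives $\beta_w(z)\langle f,v\rangle=0$, so $f=0$ if $\beta_w(z)\ne0$. If $\beta_w(z)=0$, then $f=k$ is a nonzero solution. ∎

**Lemma 2.** *If $w$ is good, then there is a real good sequence $p$ with $|p_n|=|w_n|$ for all $n$.*

*Proof.* **The geometric mean.** The functions $\beta_w$ and $\beta_{\bar w}(z)=\overline{\beta_w(\bar z)}$ have no zeros and have the same simple poles. Hence $\beta_{\bar w}/\beta_w=U^2$ for a zero-free entire function $U$ with $U(0)=1$. Put $g=U\beta_w$. Then $g$ has no zeros, $g(0)=1$, and
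$$
g^2=\beta_w\,\beta_{\bar w}.
$$
On $\mathbb R\setminus T$ we have $g^2=|\beta_w|^2>0$. So $g$ is real there, and by continuity $|U|=1$ on all of $\mathbb R$.

The residue of $g$ at $t_n$ is therefore real. It equals $-t_n^2p_n$, where $p_n=U(t_n)w_n$. Thus $p$ is real and $|p_n|=|w_n|\neq0$. Since $g$ has no zeros, it remains to prove that $g=\beta_p$. These two functions have the same principal parts and the same value at $0$, so
$$
Q(z)=\frac{g(z)-\beta_p(z)}{z}
$$
is entire. We show that $Q=0$.

**The maximum principle.** Let $|z|=r$ and $y=\operatorname{Im}z\ne0$. For real $t\ne0$, taking imaginary parts gives
$$
\Big|1-\frac zt\Big|\ge\frac{|y|}{|t|}
\qquad\text{and}\qquad
\Big|1-\frac zt\Big|=r\,\Big|\frac1z-\frac1t\Big|\ge\frac{|y|}{r}.
$$
Consequently
$$
\frac{|y|}{r^2}\,|\beta_w(z)|\le\varepsilon(r):=\frac1r+\sum_n|w_n|\min\Big(1,\frac{|t_n|}{r}\Big). \tag{5}
$$
By dominated convergence, $\varepsilon(r)\to0$ as $r\to\infty$.

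The bound (5) depends only on the moduli $|w_n|$. It therefore holds for $\beta_{\bar w}$ and for $\beta_p$. It also holds for $g$, because $|g|^2=|\beta_w||\beta_{\bar w}|$.

On the circle $|z|=r$ we have $|1-z^2/r^2|=|\bar z-z|/r=2|y|/r$, and so
$$
\Big|\Big(1-\frac{z^2}{r^2}\Big)Q(z)\Big|
=\frac{2|y|}{r^2}\,|g(z)-\beta_p(z)|\le4\varepsilon(r).
$$
The function $(1-z^2/r^2)Q(z)$ is entire and vanishes at the two remaining points $z=\pm r$ of the circle. By the maximum principle, its modulus is at most $4\varepsilon(r)$ throughout $|z|\le r$. Fixing $z$ and letting $r\to\infty$, we get $Q(z)=0$. ∎

## 4. Proof of the Theorem

Let $L=L(a,b,\varkappa)$. Writing $f=Ay_0$, we see that the graph of $L$ is
$$
\{(Sf+c\,Sa,\ f):\ f\in\ell^2,\ c\in\mathbb C,\ \varkappa c+\langle f,Sb\rangle=0\}.
$$
If $\varkappa=0$, then $a\neq0$ by (1). Taking $f=0$ and $c=1$ gives $L(Sa)=0$, so $0\in\sigma(L)$.

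If $\varkappa\ne0$, we solve for $c$. The graph becomes $\{(Vf,f):f\in\ell^2\}$, where
$$
V=S-\varkappa^{-1}\langle\,\cdot\,,Sb\rangle\,Sa .
$$
Thus $V$ maps $\ell^2$ bijectively onto $\mathcal D(L)$, and $(L-z)V=I-zV$. It follows that $L-z$ is bijective exactly when $I-zV$ is, and then its inverse $V(I-zV)^{-1}$ is bounded. Hence
$$
\sigma(L)=\varnothing\iff \varkappa\ne0\ \text{ and }\ \sigma(V)=\{0\}. \tag{6}
$$

**(i) ⇒ (iii).** This follows from (6), and the resulting $V$ is injective.

**(iii) ⇒ (ii).** Lemma 1 gives a good sequence, and Lemma 2 gives a real one. Now apply (3).

**(ii) ⇒ (i).** By (3), there is a real good sequence $w$. Since $|t_n|\to\infty$, there is an infinite set $J$ of indices with $\sum_{n\in J}t_n^{-2}<\infty$. Put
$$
u_n=|w_n|^{1/2}+\frac{\mathbf 1_J(n)}{|t_n|},\qquad v_n=\frac{w_n}{u_n}. \tag{7}
$$
Then $u\in\ell^2$, and $v\in\ell^2$ because $|v_n|\le|w_n|^{1/2}$.

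Take $a=(t_nu_n)$, $b=(t_nv_n)$ and $\varkappa=1$. Since $|a_n|\ge1$ for $n\in J$, we have $a\notin\ell^2$, so (1) is satisfied. The corresponding operator is $V=S-\langle\,\cdot\,,v\rangle u$, and $u_n\overline{v_n}=w_n$. Lemma 1 gives $\sigma(V)=\{0\}$, and (6) gives $\sigma(L)=\varnothing$. ∎

## 5. Two remarks

**Why the geometric mean.** Taking real parts does not prove Lemma 2. For $T=\mathbb Z+\tfrac12$ and $w_n=i/(\pi t_n^2)$ we have
$$
\beta_w(z)=1+i\tan\pi z=\frac{e^{i\pi z}}{\cos\pi z},
$$
so $w$ is good. The arithmetic mean of $\beta_w$ and $\beta_{\bar w}$ is the constant $1$, which has lost all the poles. Their geometric mean is $1/\cos\pi z$.

**Dense domain.** The definition of removability does not require $L$ to be densely defined, but this is easily arranged. In (7), split $J$ into two infinite sets and interchange $u_n$ and $v_n$ on one of them. The products $u_nv_n=w_n$ do not change, and now neither $a$ nor $b$ lies in $\ell^2$. Then $V^*$ is the inverse of $L(b,a,1)$, so it is injective, and $\mathcal D(L)=\operatorname{ran}V$ is dense. Thus every removable spectrum is removed by a densely defined perturbation with real data, for which $\ker V=\ker V^*=\{0\}$.
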